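\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Ar}{\mathcal{A}^{\rm reg}}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\Glim}{\Gamma-lim}

\begin{document}

\title[Integral representation for nonlocal thin films]{A short proof of compactness and integral representation for nonlocal thin films}
\author{Claude}
\date{Autonomous unpublished manuscript}

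\begin{abstract}
We give a short, self-contained proof of a theorem of Ansini and Tribuzio: as the thickness and the interaction range vanish, at any relative rate, convolution-type energies on a thin film $\Gamma$-converge up to subsequences to a quasiconvex integral functional on the cross-section.
We discard only the interactions at almost macroscopic distance, which needs no information beyond an $L^p$ bound.
One cut-off argument then shows that a global recovery sequence is optimal on every subset, and a staircase construction shows that its limit energy density is a function of position and gradient.
No nonlocal extension or compactness theorem is needed, nor any abstract integral representation theorem.
\end{abstract}

\maketitle

\section{Introduction}

A film of thickness $2\gamma$, whose points interact at distances of order $\e$, is governed by two small lengths. When both tend to zero one expects its energy to become that of a local membrane. Ansini and Tribuzio \cite{AT26} proved that this is the case for a wide class of nonconvex, inhomogeneous energies, whatever the ratio of the two lengths. In this paper we give a simpler proof of their theorem.

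\medskip

We first recall the result. Let $\omega\subset\R^{d-1}$ be the cross-section and let $\Omega^\gamma=\omega\times(-\gamma,\gamma)$. The energies are
$$
\Big(\frac{\e}{\gamma^2}\vee\frac1\gamma\Big)\int_{\R^d}\int_{\Omega^\gamma\cap(\Omega^\gamma-\e\xi)} f_\e\Big(x,\xi,\frac{v(x+\e\xi)-v(x)}{\e}\Big)\d x\d\xi,
$$
where $f_\e$ is a Borel function with $p$-growth in the last variable and suitable decay in $\xi$. By \cite[Theorem 4.1]{AT26}, along a subsequence they $\Gamma$-converge to $\int_\omega f_0(y,\nabla v)\d y$, with $f_0$ quasiconvex. The same subsequence and the same $f_0$ serve for every Lipschitz subset of $\omega$.

The proof in \cite{AT26} follows the scheme developed in \cite{AABPT23} for thick domains. The planar range of $\xi$ is first cut at a fixed radius $T$. To justify this, long increments are estimated by short ones, which takes an extension theorem for the nonlocal energy and separate estimates for vertical and planar increments. The domain and the growth of the limit come from these estimates and from the compactness and convergence theorems of \cite{AABPT23}. Subadditivity and inner regularity are then established, and the conclusion is drawn from the De Giorgi--Letta criterion and the representation theorem of Buttazzo and Dal Maso.

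\medskip

Our proof uses none of these results. It rests on three observations.

First, it is enough to cut the interactions at a planar distance $\delta$ that tends to zero slowly, instead of at distance $T\e$. The discarded energy is then controlled by the $L^p$ norm alone (Lemma \ref{lem:cut}). Long increments never have to be compared with short ones, and so nothing has to be extended.

Second, let $u_j$ be a recovery sequence for $v$ on the whole film. No competitor can have less limit energy than $u_j$ on an open set, for otherwise it could be glued into $u_j$ (Proposition \ref{prop:density}). This one comparison gives a limit energy density $g_v\in L^1(\omega)$, excludes concentration at the boundary, and yields both $\Gamma$-convergence inequalities on every Lipschitz subset.

Third, a smooth perturbation of $v$ is a uniform limit of staircases. These are locally constant, and hence cost nothing, outside a small set. This gives the pointwise inequality
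$$
g_w\le g_v+\frac CN(1+|\nabla v|^p)+CN^{p-1}|\nabla w-\nabla v|^p,\qquad N\in\N
$$
(Lemma \ref{lem:stair}). It shows at once that $g_v=f_0(\cdot,\nabla v)$ with $f_0$ a Carath\'eodory function.

In Section \ref{sec:setting} we state the hypotheses, which are those of \cite{AT26}. Section \ref{sec:prelim} contains the elementary estimates, including a coercivity bound that treats all ratios $\e/\gamma$ together. The theorem is stated and proved in Section \ref{sec:main}. Section \ref{sec:examples} gives two examples. The first shows that the lower bound on $f_0$, written as $c(|M|^p-1)$ in \cite{AT26}, has to be read as $c|M|^p-C$. The second shows that the proof covers some kernels excluded in \cite{AT26}. The equi-coercivity and homogenization results of that paper are separate statements, which we neither use nor reprove.

\medskip

We end with earlier work and the origin of the ideas. Nonlinear membranes were derived by $\Gamma$-convergence in \cite{LDR95}, and a general compactness theorem for local thin films was proved in \cite{BFF00}. Discrete energies are treated in \cite{AC04} and, on thin films, in \cite{ABC08}. For other nonlocal models of thin films see \cite{BPS26,EMS26}.

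Braides and Dal Maso \cite{BDM22} separate the interactions at a fixed macroscopic distance from the diagonal, for energies that contain a coercive local term. Our truncation is a variant of theirs, and the cut-off identity in Lemma \ref{lem:est} appears there too. The additive localization that we use is mentioned in Section 2 of the preprint version of \cite{AABPT23}. The device of identifying a localized limit with the limit energy measure of a recovery sequence comes from \cite{FM97,BFF00}. Proposition \ref{prop:lower} is a thin-film form of the lower bounds in \cite{BBM01,P04}.

Once the basic properties of $g_v$ are known, the existence of $f_0$ is a case of the theorem of Buttazzo and Dal Maso \cite{BuDM85}, and its quasiconvexity goes back to Morrey \cite{M52}. We prove both directly, since this takes little space. The staircase argument combines the zig-zag construction used for that theorem (see \cite[Chapter 20]{DM93}) with De Giorgi's averaging \cite{DG75}, performed here in the target space.

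\section{Setting of the problem}\label{sec:setting}

\subsection{Notation}\label{sec:notation}

Let $d\ge2$, $m\ge1$ and $1<p<\infty$. We write points of $\R^d$ as $x=(y,t)$ and interaction vectors as $\xi=(\xi_\alpha,\xi_d)$, with $y,\xi_\alpha\in\R^{d-1}$. We set $I=(-1,1)$ and $C_r=B_r\times(-r,r)$, where $B_r$ is the ball of $\R^{d-1}$ with centre $0$ and radius $r$. The symbols $\vee$ and $\wedge$ denote maximum and minimum, and matrices carry the Euclidean norm.

The set $\omega\subset\R^{d-1}$ is bounded and open with Lipschitz boundary, and $\Omega=\omega\times I$. The family of open subsets of $\omega$ with Lipschitz boundary is $\Ar(\omega)$. Elements of $L^p$ and $W^{1,p}$ take values in $\R^m$, and a function of $y$ is also regarded as a function of $(y,t)$. The countable family of open cubes of $\R^{d-1}$ with rational vertices and edges parallel to the axes is $\Q$. The letters $c,C$ denote positive constants that depend only on $d,m,p$ and on the bounds in the hypotheses.

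We use the following textbook facts.
\begin{itemize}
\item On a separable metric space, every sequence of functionals has a $\Gamma$-convergent subsequence. The $\Gamma$-limit is lower semicontinuous, admits recovery sequences, and is unchanged along further subsequences \cite[Chapters 6 and 8]{DM93}.
\item A bounded sequence of positive measures $\mu_j$ supported in a fixed compact set has a weakly$^*$ convergent subsequence. If $\mu$ is its limit, then along it the total masses converge, $\limsup_j\mu_j(S)\le\mu(S)$ for closed $S$, and $\mu_j(U)\to\mu(U)$ whenever $\mu(\partial U)=0$.
\item If $A$ is bounded and open with Lipschitz boundary, then $|\partial A|=0$ and every function in $W^{1,p}(A)$ extends to one in $W^{1,p}(\R^{d-1})$.
\item If $g$ is integrable on an open set $V$ and $\int_Qg\le0$ for all $Q\in\Q$ contained in $V$, then $g\le0$ a.e.\ in $V$, by Lebesgue's differentiation theorem.
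\end{itemize}

\subsection{The functionals and the growth conditions}

Fix arbitrary positive sequences $\e_j,\gamma_j\to0$ and Borel functions $f_j:\Omega^{\gamma_j}\times\R^d\times\R^m\to[0,+\infty)$; in the notation of \cite{AT26}, $f_j=f_{\e_j}$. For $A\subset\omega$ open, $A^j:=A\times(-\gamma_j,\gamma_j)$ and $v\in L^p(\Omega^{\gamma_j})$, let
$$
F_j(v,A):=\Big(\frac{\e_j}{\gamma_j^2}\vee\frac1{\gamma_j}\Big)\int_{\R^d}\int_{A^j\cap(A^j-\e_j\xi)} f_j\Big(x,\xi,\frac{v(x+\e_j\xi)-v(x)}{\e_j}\Big)\d x\d\xi .
$$

\begin{definition}[Dimension-reduction convergence]\label{def:conv}
Functions $v_j\in L^p(\Omega^{\gamma_j})$ converge to $v\in L^p(\omega)$ if the rescaled functions $u_j(y,t):=v_j(y,\gamma_jt)$ converge to $v$ in $L^p(\Omega)$.
\end{definition}

We assume that, for a.e.\ $(x,\xi)$ and all $z$,
\begin{equation}\label{eq:GC}
c_1\big(\psi_j(\xi)|z|^p-\rho(\xi)\big)\le f_j(x,\xi,z)\le c_2\big(\psi_j(\xi)|z|^p+\rho(\xi)\big).
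\end{equation}
Here $c_1,c_2>0$, the function $\rho\ge0$ is integrable on $\R^d$, and the measurable kernels $\psi_j\ge0$ satisfy
\begin{gather}
\psi_j\ge c_0\quad\text{a.e.\ in }C_{r_0},\ \text{ for some }c_0,r_0>0,\tag{H0}\label{H0}\\
\limsup_{j\to\infty}\int_{\R^d}\psi_j|\xi|^p\d\xi<+\infty,\tag{H1}\label{H1}\\
\lim_{T\to\infty}\limsup_{j\to\infty}\int_{\{|\xi_\alpha|\ge T\}}\psi_j|\xi|^p\d\xi=0,\tag{H2}\label{H2}\\
\limsup_{j\to\infty}\sup_{|\xi_d|<2}\int_{\R^{d-1}}(\psi_j|\xi|^p+\rho)\d\xi_\alpha<+\infty,\tag{H3}\label{H3}\\
\lim_{T\to\infty}\limsup_{j\to\infty}\sup_{|\xi_d|<2}\int_{\R^{d-1}\setminus B_T}(\psi_j|\xi|^p+\rho)\d\xi_\alpha=0.\tag{H4}\label{H4}
\end{gather}
We may and do take $r_0\le1$.

\subsection{Rescaled functionals}

For $u\in L^p(\Omega)$ set
$$
h_j(\xi):=\Big(\e_j\xi_\alpha,\frac{\e_j}{\gamma_j}\xi_d\Big),\qquad
D_j^\xi u(x):=\frac{u(x+h_j(\xi))-u(x)}{\e_j},
$$
and let $\tilde f_j((y,t),\xi,z):=f_j((y,\gamma_jt),\xi,z)$, which again satisfies \eqref{eq:GC}. Both $x$ and $x+h_j(\xi)$ can lie in $\Omega$ only if $|\xi_d|<2\gamma_j/\e_j$. We therefore introduce the measure
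$$
\d\sigma_j(\xi):=\Big(\frac{\e_j}{\gamma_j}\vee1\Big)\chi_{\{|\xi_d|<2\gamma_j/\e_j\}}\d\xi .
$$
If $u(y,t)=v(y,\gamma_jt)$, a change of variables shows that $F_j(v,A)$ equals
$$
\F_j(u,A):=\iint_{\{x,\;x+h_j(\xi)\,\in\,A\times I\}}\tilde f_j(x,\xi,D^\xi_ju(x))\d x\d\sigma_j(\xi).
$$
So we have to compute the $\Gamma$-limit of $\F_j(\cdot,A)$ in $L^p(\Omega)$ at functions of $y$ alone.

Distinguishing the cases $\e_j\le\gamma_j$ and $\e_j>\gamma_j$, we see that every measurable $a\ge0$ satisfies
$$
\int a\d\sigma_j\le\int_{\R^d}a\d\xi+4\sup_{|\xi_d|<2}\int_{\R^{d-1}}a\d\xi_\alpha .
$$
Hence, after discarding finitely many $j$, \eqref{H1} and \eqref{H3} give
\begin{equation}\label{eq:K1}
\int(\psi_j|\xi_\alpha|^p+\rho)\d\sigma_j\le C.
\end{equation}
Fix $\delta>0$. On the set $\{\e_j|\xi_\alpha|\ge\delta\}$ we have $\e_j^{-p}\le\delta^{-p}|\xi|^p$, and for each $T$ this set is contained in $\{|\xi_\alpha|\ge T\}$ when $j$ is large. Thus \eqref{H2}, \eqref{H4} and the integrability of $\rho$ give
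\begin{equation}\label{eq:K2}
\tau_j(\delta):=\int_{\{\e_j|\xi_\alpha|\ge\delta\}}(\e_j^{-p}\psi_j+\rho)\d\sigma_j\longrightarrow0\qquad\text{for every }\delta>0 .
\end{equation}
From now on \eqref{H1}--\eqref{H4} enter only through \eqref{eq:K1} and \eqref{eq:K2}.

\section{Some preliminary results}\label{sec:prelim}

\subsection{An energy density on the cross-section}

By \eqref{eq:K2} and a diagonal argument, we can fix $\delta_j\to0$ such that $\tau_j(\delta_j)\to0$. For $u\in L^p(\Omega)$ and $y\in\omega$ define, with $x=(y,t)$,
$$
e_j[u](y):=\int_I\int_{\{\e_j|\xi_\alpha|<\delta_j,\ x+h_j(\xi)\in\Omega\}}\tilde f_j(x,\xi,D_j^\xi u(x))\d\sigma_j(\xi)\d t .
$$
Set $e_j[u]:=0$ outside $\omega$, and
$$
E_j(u,U):=\int_Ue_j[u]\d y\qquad\text{for Borel sets }U\subset\R^{d-1}.
$$
Note that $e_j[u](y)$ depends only on the values of $u$ at planar distance less than $\delta_j$ from $y$, and is unchanged if a constant is added to $u$.

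\begin{lemma}\label{lem:cut}
Let $A'\Subset A\subset\omega$ be open and let $u_j$ be bounded in $L^p(\Omega)$. Then, for large $j$,
$$
E_j(u_j,A')\le\F_j(u_j,A)\le E_j(u_j,A)+o(1).
$$
\end{lemma}

\begin{proof}
The first inequality holds as soon as $\delta_j<\dist(A',\partial A)$. The interactions counted in $\F_j(u_j,A)$ but not in $E_j(u_j,A)$ have $\e_j|\xi_\alpha|\ge\delta_j$. Since
$$
|D_j^\xi u_j(x)|^p\le2^{p-1}\e_j^{-p}\big(|u_j(x+h_j(\xi))|^p+|u_j(x)|^p\big),
$$
by \eqref{eq:GC} they contribute at most $C\tau_j(\delta_j)\big(\|u_j\|^p_{L^p(\Omega)}+|\omega|\big)=o(1)$.
\end{proof}

\begin{lemma}\label{lem:est}
{\rm(a)} If $u,w\in L^p(\Omega)$ and $\varphi:\R^{d-1}\to[0,1]$ is $L$-Lipschitz, then a.e.\ in $\omega$
$$
e_j[\varphi w+(1-\varphi)u]\le C\Big(e_j[u]+e_j[w]+1+L^p\int_I|w-u|^p(\cdot,t)\d t\Big).
$$
{\rm(b)} If $v\in W^{1,p}(\R^{d-1})$ and $U'\Subset U$ are bounded open sets, then for large $j$
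$$
E_j(v,U')\le C\int_U(1+|\nabla v|^p)\d y.
$$
\end{lemma}

\begin{proof}
(a) Let $\hat u=\varphi w+(1-\varphi)u$ and $y'=y+\e_j\xi_\alpha$. At $x=(y,t)$ we have
$$
D_j^\xi\hat u=\varphi(y')D_j^\xi w+(1-\varphi(y'))D_j^\xi u+\frac{\varphi(y')-\varphi(y)}{\e_j}(w-u).
$$
Therefore $|D_j^\xi\hat u|\le|D_j^\xi w|+|D_j^\xi u|+L|\xi_\alpha||w-u|$. Using the upper and then the lower bound in \eqref{eq:GC}, we get
$$
\tilde f_j(x,\xi,D_j^\xi\hat u)\le C\big(\tilde f_j(x,\xi,D_j^\xi w)+\tilde f_j(x,\xi,D_j^\xi u)+\rho+L^p\psi_j|\xi_\alpha|^p|w-u|^p\big).
$$
Integrate in $\xi$ and $t$, and apply \eqref{eq:K1}.

(b) If $\e_j|\xi_\alpha|<\delta_j<\dist(U',\partial U)$, the usual estimate for translations gives $\int_{U'}|D_j^\xi v|^p\d y\le|\xi_\alpha|^p\int_U|\nabla v|^p\d y$. Apply \eqref{eq:GC} and \eqref{eq:K1}.
\end{proof}

\subsection{A lower bound}

\begin{proposition}\label{prop:lower}
Let $A\subset\omega$ be open, let $v\in L^p(\omega)$, and let $u_j\to v$ in $L^p(\Omega)$. If $\Lambda:=\liminf_j\F_j(u_j,A)$ is finite, then $v\in W^{1,p}(A)$ and
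$$
\int_A|\nabla v|^p\d y\le C(\Lambda+|A|).
$$
\end{proposition}

\begin{proof}
Put $b_j=r_0\e_j/\gamma_j$, and let $\pi_j$ be the measure on $I\times I$ with density $(1\vee\frac{\gamma_j}{\e_j})\chi_{\{|s-t|<b_j\}}$. It is symmetric, so its two marginals have the same density $\theta_j$. For $t\in I$, the length of $I\cap(t-b_j,t+b_j)$ lies between $b_j\wedge1$ and $2(b_j\wedge1)$. Since $r_0\le(1\vee\frac{\gamma_j}{\e_j})(b_j\wedge1)\le1$, we have $r_0\le\theta_j\le2$. Consequently
$$
\bar u_j(y):=\frac{\int_Iu_j(y,t)\theta_j(t)\d t}{\int_I\theta_j(t)\d t}\longrightarrow v\quad\text{in }L^p(\omega).
$$

Let $\phi\in C_c^\infty(A;\R^m)$ have support $K$, and let $j$ be so large that $K+\e_jB_{r_0}\subset A$. Because the marginals agree, the quotient
$$
q_j(y,\xi_\alpha):=\frac{\bar u_j(y+\e_j\xi_\alpha)-\bar u_j(y)}{\e_j}
$$
is the $\pi_j$-mean of $(u_j(y+\e_j\xi_\alpha,s)-u_j(y,t))/\e_j$. The substitution $s=t+\frac{\e_j}{\gamma_j}\xi_d$ turns $\d t\d\sigma_j(\xi)$, restricted to $|\xi_d|<r_0$ and $s,t\in I$, into $\d\xi_\alpha\d\pi_j(t,s)$. So Jensen's inequality, \eqref{H0}, \eqref{eq:GC} and \eqref{eq:K1} give
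\begin{equation}\label{eq:q}
\int_{B_{r_0}}\int_K|q_j|^p\d y\d\xi_\alpha\le C(\F_j(u_j,A)+|A|).
\end{equation}
For $1\le i\le d-1$, moving the difference quotient onto $\phi$ yields
\begin{align*}
\int_{B_{r_0}}\int_K\xi_i\,\phi\cdot q_j\d y\d\xi_\alpha
&=\int_{B_{r_0}}\int_A\xi_i\,\frac{\phi(y-\e_j\xi_\alpha)-\phi(y)}{\e_j}\cdot\bar u_j(y)\d y\d\xi_\alpha\\
&\longrightarrow-\Big(\int_{B_{r_0}}\xi_i^2\d\xi_\alpha\Big)\int_A\partial_i\phi\cdot v\d y .
\end{align*}
By H\"older's inequality and \eqref{eq:q},
$$
\Big|\int_A\partial_i\phi\cdot v\d y\Big|\le C(\Lambda+|A|)^{1/p}\|\phi\|_{L^{p'}(A)},\qquad p'=\frac p{p-1}.
$$
As $p>1$, the claim follows by duality.
\end{proof}

\section{Compactness and integral representation}\label{sec:main}

We can now state the theorem of Ansini and Tribuzio. For the form of the lower bound in \eqref{eq:growth}, see Example \ref{ex:const}.

\begin{theorem}\label{thm:main}
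Assume \eqref{eq:GC} and \eqref{H0}--\eqref{H4}. There are a subsequence, not relabelled, and a Carath\'eodory function $f_0:\omega\times\R^{m\times(d-1)}\to[0,+\infty)$ with the following properties. For every $y\in\omega$ the function $f_0(y,\cdot)$ is quasiconvex and
\begin{equation}\label{eq:growth}
c|M|^p-C\le f_0(y,M)\le C(|M|^p+1)\qquad\text{for all }M.
\end{equation}
For every $A\in\Ar(\omega)$ and $v\in L^p(\omega)$, with respect to the convergence of Definition \ref{def:conv},
$$
\Glim_{j\to\infty}F_j(v,A)=
\begin{cases}
\displaystyle\int_Af_0(y,\nabla v(y))\d y&\text{if }v\in W^{1,p}(A),\\[6pt]
+\infty&\text{otherwise.}
\end{cases}
$$
\end{theorem}

We choose the subsequence once and for all, by a diagonal argument, so that
$$
E(\cdot,Q):=\Glim_{j\to\infty}E_j(\cdot,Q)\quad\text{exists in }L^p(\Omega)\text{ for every }Q\in\Q .
$$

\subsection{The limit energy density}

\begin{proposition}\label{prop:density}
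For every $v\in W^{1,p}(\omega)$ there are a function $g_v\in L^1(\R^{d-1})$, vanishing outside $\omega$, and a sequence $u_j\to v$ in $L^p(\Omega)$ such that:
\begin{itemize}
\item[(i)] $0\le g_v\le C(1+|\nabla v|^p)$ a.e.\ in $\omega$;
\item[(ii)] $E_j(u_j,U)\to\int_Ug_v$ for every bounded open $U$ with $|\partial U|=0$;
\item[(iii)] $\int_Ug_v\le\liminf_jE_j(w_j,U)$ for every bounded open $U$ and all $w_j\in L^p(\Omega)$ that converge to $v$ in $L^p((U\cap\omega)\times I)$;
\item[(iv)] $\int_Qg_v=E(v,Q)$ for every $Q\in\Q$.
\end{itemize}
\end{proposition}

\begin{proof}
Extend $v$ to a function in $W^{1,p}(\R^{d-1})$ and fix $Q_0\in\Q$ containing $\overline\omega$. By Lemma \ref{lem:est}(b), $E(v,Q_0)$ is finite. Let $u_j\to v$ be a recovery sequence for it. The measures $e_j[u_j]\d y$ are supported in $\overline\omega$, and their masses tend to $E(v,Q_0)$. Let $\mu$ be their weak$^*$ limit along any subsequence $\J\subset\N$ for which this limit exists. Then $\mu(\R^{d-1})=E(v,Q_0)$.

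\smallskip
\emph{Step 1: local optimality.} We claim that, for $U$ and $w_j$ as in (iii),
\begin{equation}\label{eq:opt}
\mu(U)\le\Lambda:=\liminf_{j\in\J}E_j(w_j,U).
\end{equation}
We may assume that $\Lambda$ is finite. Passing to a subsequence of $\J$, we may also assume that it is a limit and that the measures $\chi_Ue_j[w_j]\d y$ converge weakly$^*$ to some $\nu$.

Let $\beta(y)=\dist(y,\R^{d-1}\setminus U)$ and $r>0$. Choose a Lipschitz function $\varphi:\R^{d-1}\to[0,1]$ equal to $0$ on $\{\beta\le2r\}$ and to $1$ on $\{\beta\ge3r\}$. Then $\hat u_j:=\varphi w_j+(1-\varphi)u_j\to v$ in $L^p(\Omega)$. If $\delta_j<r$, we have
$$
e_j[\hat u_j]=e_j[u_j]\ \text{ on }\{\beta\le r\},\qquad e_j[\hat u_j]=e_j[w_j]\ \text{ on }\{\beta\ge4r\}.
$$
On the compact set $S_r:=\{r\le\beta\le4r\}\subset U$ we use Lemma \ref{lem:est}(a). The integral of its last term over $S_r\cap\omega$ tends to zero, because $w_j-u_j\to0$ in $L^p((U\cap\omega)\times I)$. Since $S_r$ and $\{\beta\le r\}$ are closed, we obtain
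\begin{align*}
\mu(\R^{d-1})=E(v,Q_0)&\le\liminf_{j\in\J}E_j(\hat u_j,Q_0)\\
&\le\mu(\{\beta\le r\})+\Lambda+C\big(\mu(S_r)+\nu(S_r)+|S_r|\big).
\end{align*}
Let $r\to0$. The sets $\{\beta\le r\}$ decrease to $\R^{d-1}\setminus U$. The sets $\{0<\beta\le4r\}$, which contain $S_r$, decrease to the empty set. Hence $\mu(\R^{d-1})\le\mu(\R^{d-1}\setminus U)+\Lambda$, which is \eqref{eq:opt}.

\smallskip
\emph{Step 2: absolute continuity.} Let $U$ be bounded and open. Apply \eqref{eq:opt} with $w_j=v$ on open sets $U'\Subset U$, use Lemma \ref{lem:est}(b), and let $U'\uparrow U$. This gives $\mu(U)\le C\int_U(1+|\nabla v|^p)\d y$. So $\mu=g_v\d y$ with $g_v$ as in (i). Moreover $g_v=0$ a.e.\ outside $\omega$, since $\mu$ is supported in $\overline\omega$ and $|\partial\omega|=0$. In particular (ii) holds along $\J$.

\smallskip
\emph{Step 3: independence of the subsequence.} Let $Q\in\Q$. Taking for $w_j$ in \eqref{eq:opt} a recovery sequence for $E(v,Q)$, we find
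$$
\mu(Q)\le E(v,Q)\le\lim_{j\in\J}E_j(u_j,Q)=\mu(Q).
$$
This is (iv), and it determines $g_v$ independently of $\J$. Thus the whole sequence $e_j[u_j]\d y$ converges weakly$^*$, and we may take $\J=\N$ above. This proves (ii) and (iii).
\end{proof}

\subsection{Dependence on the gradient}

We record two consequences of Proposition \ref{prop:density}. By (iv), for every $Q\in\Q$,
\begin{equation}\label{eq:lsc}
v\mapsto\int_Qg_v\d y\ \text{ is lower semicontinuous on $W^{1,p}(\omega)$ for $L^p$ convergence.}
\end{equation}
Moreover, if $v,w\in W^{1,p}(\omega)$ and $V\subset\omega$ is open, then
\begin{equation}\label{eq:loc}
w-v\text{ locally constant in }V\quad\Longrightarrow\quad g_w=g_v\text{ a.e.\ in }V.
\end{equation}
Indeed, on a cube $Q\in\Q$ contained in $V$ we have $w=v+b$ with $b\in\R^m$. If $u_j$ is the sequence associated with $v$, then $e_j[u_j+b]=e_j[u_j]$, so (iii) for $w$ and (ii) for $v$ give $\int_Qg_w\le\int_Qg_v$. Now exchange $v$ and $w$.

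\begin{lemma}\label{lem:stair}
For all $v,w\in W^{1,p}(\omega)$ and all integers $N\ge1$, a.e.\ in $\omega$,
\begin{equation}\label{eq:stair}
g_w\le g_v+\frac CN(1+|\nabla v|^p)+CN^{p-1}|\nabla w-\nabla v|^p .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:stair} integrated over a cube $Q\in\Q$ contained in $\omega$. As functions of $w\in W^{1,p}(\omega)$, the left-hand side is then lower semicontinuous by \eqref{eq:lsc}, and the right-hand side is continuous. By density we may thus assume that $w=v+\phi$ with $\phi\in C_c^\infty(\R^{d-1};\R^m)$.

For $k\ge1$ and $1\le i\le N$ define
$$
R_{k,i}:=\frac1k\Big(\Z+\Big[\frac{i-1}N,\frac iN\Big]\Big),\qquad s_{k,i}(a):=N\int_0^a\chi_{R_{k,i}}(b)\d b\quad(a\in\R).
$$
The staircase $s_{k,i}$ is $N$-Lipschitz, and locally constant outside the closed set $R_{k,i}$. It is nondecreasing and fixes every point of $\frac1k\Z$, so $|s_{k,i}(a)-a|\le1/k$. Applying it to each component of $\phi$, set
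$$
w_{k,i}:=v+s_{k,i}\circ\phi,\qquad Z_{k,i}:=\{y:\ \phi^l(y)\in R_{k,i}\text{ for some }1\le l\le m\}.
$$
The set $Z_{k,i}$ is closed, and $w_{k,i}-v$ is locally constant in $\omega\setminus Z_{k,i}$. There $g_{w_{k,i}}=g_v$ a.e., by \eqref{eq:loc}. On $Z_{k,i}$, Proposition \ref{prop:density}(i) gives $g_{w_{k,i}}\le C(1+|\nabla v|^p+N^p|\nabla\phi|^p)$ a.e. Each point belongs to at most $2m$ of the sets $Z_{k,1},\dots,Z_{k,N}$. As $g_v\ge0$, it follows that
$$
\frac1N\sum_{i=1}^Ng_{w_{k,i}}\le g_v+\frac{2mC}N\big(1+|\nabla v|^p+N^p|\nabla\phi|^p\big)\quad\text{a.e.\ in }\omega.
$$
Integrate over $Q$ and let $k\to\infty$. For each $i$ we have $w_{k,i}-w\to0$ uniformly, so \eqref{eq:lsc} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: definition of $f_0$.} For each matrix $M$ with rational entries, let $f_0(\cdot,M)$ be a Borel representative of $g_v$ for $v(y)=My$. Let $u_j$ be the associated sequence and let $Q\in\Q$, $Q\subset\omega$. By Lemma \ref{lem:cut} and Proposition \ref{prop:density}(ii), $\liminf_j\F_j(u_j,Q)\le\int_Qf_0(y,M)\d y$. Proposition \ref{prop:lower} then gives
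$$
|M|^p|Q|\le C\int_Q(f_0(y,M)+1)\d y .
$$
Combining this with Proposition \ref{prop:density}(i) and Lemma \ref{lem:stair}, we find a Borel set $\omega_0\subset\omega$ of full measure on which, for all rational $M,M'$ and all $N$, the bounds \eqref{eq:growth} hold and
$$
|f_0(y,M)-f_0(y,M')|\le\frac CN(1+|M|^p+|M'|^p)+CN^{p-1}|M-M'|^p .
$$
For $y\in\omega_0$, the function $f_0(y,\cdot)$ is therefore uniformly continuous on bounded sets of rational matrices. We extend it by continuity to all matrices. For $y\notin\omega_0$ we redefine $f_0(y,M):=c|M|^p$. Then $f_0$ is a nonnegative Carath\'eodory function satisfying \eqref{eq:growth}.

\smallskip
\emph{Step 2: representation of $g_v$.} Let $v\in W^{1,p}(\omega)$. By Lemma \ref{lem:stair}, for a.e.\ $y\in\omega_0$ we have, for all rational $M$ and all $N$,
$$
|g_v(y)-f_0(y,M)|\le\frac CN(1+|\nabla v(y)|^p+|M|^p)+CN^{p-1}|\nabla v(y)-M|^p .
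$$
Letting $M\to\nabla v(y)$ and then $N\to\infty$, we get $g_v=f_0(\cdot,\nabla v)$ a.e.\ in $\omega$.

\smallskip
\emph{Step 3: quasiconvexity.} Let $Y=(0,1)^{d-1}$, and let $\phi\in C_c^\infty(Y;\R^m)$ be extended periodically. For each $a\in Y$, the functions $My+\frac1k\phi(ky+a)$ converge uniformly to $My$ as $k\to\infty$. Apply \eqref{eq:lsc} and Step 2 on a cube $Q\in\Q$ contained in $\omega$, and integrate in $a$. By Fatou's lemma and periodicity,
\begin{align*}
\int_Qf_0(y,M)\d y&\le\liminf_{k\to\infty}\int_Q\int_Yf_0(y,M+\nabla\phi(ky+a))\d a\d y\\
&=\int_Q\int_Yf_0(y,M+\nabla\phi(a))\d a\d y .
\end{align*}
Hence $f_0(y,M)\le\int_Yf_0(y,M+\nabla\phi(a))\d a$ for a.e.\ $y$. One null set serves for all rational $M$ and all $\phi$ in a countable $C^1$-dense subset of $C_c^\infty(Y;\R^m)$. By continuity it serves for all $M$ and $\phi$. Redefining $f_0(y,M):=c|M|^p$ on this null set, we make $f_0(y,\cdot)$ quasiconvex for every $y$.

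\smallskip
\emph{Step 4: $\Gamma$-convergence.} Let $A\in\Ar(\omega)$ and $v\in L^p(\omega)$. If $v\notin W^{1,p}(A)$, the $\Gamma$-limit is $+\infty$ by Proposition \ref{prop:lower}. Otherwise let $\tilde v\in W^{1,p}(\omega)$ agree with $v$ on $A$, so that $g_{\tilde v}=f_0(\cdot,\nabla v)$ a.e.\ in $A$.

Let $w_j\to v$ in $L^p(\Omega)$. For open $A'\Subset A$, Proposition \ref{prop:density}(iii) and Lemma \ref{lem:cut} give
$$
\int_{A'}g_{\tilde v}\d y\le\liminf_{j\to\infty}E_j(w_j,A')\le\liminf_{j\to\infty}\F_j(w_j,A).
$$
Letting $A'\uparrow A$ proves the liminf inequality.

Finally, let $u_j$ be the sequence associated with $\tilde v$. Define $w_j:=u_j$ on $A\times I$ and $w_j:=v$ on the rest of $\Omega$. Then $w_j\to v$ in $L^p(\Omega)$. Since $|\partial A|=0$, Lemma \ref{lem:cut} and Proposition \ref{prop:density}(ii) give
$$
\F_j(w_j,A)=\F_j(u_j,A)\le E_j(u_j,A)+o(1)\longrightarrow\int_Ag_{\tilde v}\d y .
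$$
This is the limsup inequality.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[The constant in the lower bound]\label{ex:const}
The two constants in the lower bound of \eqref{eq:growth} cannot in general be taken equal. Let
$$
f_j(x,\xi,z)=\chi_{C_1}(\xi)\big((|z|^p-2)\vee0\big).
$$
All the hypotheses hold with $\psi_j=\chi_{C_1}$ and $\rho=2\chi_{C_1}$. If $|M|^p=2$, the function $My$ has zero energy for every $j$, so $f_0(\cdot,M)=0$ a.e. Thus $f_0\ge c(|M|^p-1)$ fails for every $c>0$. This is only a matter of normalization: when $\rho=0$, the term $|A|$ is absent from Proposition \ref{prop:lower}, and one gets $f_0\ge c|M|^p$.
\end{example}

\begin{example}[Interactions at intermediate range]
Our proof uses only \eqref{eq:GC}, \eqref{H0}, \eqref{eq:K1} and \eqref{eq:K2}, so Theorem \ref{thm:main} holds under these assumptions. Take $\rho=0$ and
$$
\psi_j=\chi_{C_1}+T_j^{-(d-1+p)}\chi_{B_{T_j}\times I},\qquad T_j\to\infty,\quad\e_jT_j\to0 .
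$$
Then \eqref{eq:K1} holds, and $\tau_j(\delta)=0$ for large $j$. On the other hand, a fixed fraction of the $p$-th moment lies at $|\xi_\alpha|\ge T_j/2$. So \eqref{H2} and \eqref{H4} fail, and these kernels are not covered by \cite{AT26}.

We do rely, in Lemma \ref{lem:est}(a), on having the same kernel on both sides of \eqref{eq:GC}, as \cite{AT26} assumes. We make no claim about the setting of \cite{AABPT23}, where the two kernels may differ.
\end{example}

\begin{thebibliography}{99}

\bibitem{AABPT23} R.~Alicandro, N.~Ansini, A.~Braides, A.~Piatnitski and A.~Tribuzio, \emph{A Variational Theory of Convolution-Type Functionals}, SpringerBriefs on PDEs and Data Science, Springer, 2023. Preprint version: arXiv:2007.03993.

\bibitem{ABC08} R.~Alicandro, A.~Braides and M.~Cicalese, Continuum limits of discrete thin films with superlinear growth densities, \emph{Calc. Var. Partial Differential Equations} 33 (2008), 267--297.

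\bibitem{AC04} R.~Alicandro and M.~Cicalese, A general integral representation result for continuum limits of discrete energies with superlinear growth, \emph{SIAM J. Math. Anal.} 36 (2004), 1--37.

\bibitem{AT26} N.~Ansini and A.~Tribuzio, Multiscale analysis and homogenization of nonlocal thin films, arXiv:2605.05988 (2026).

\bibitem{BBM01} J.~Bourgain, H.~Brezis and P.~Mironescu, Another look at Sobolev spaces, in \emph{Optimal Control and Partial Differential Equations}, IOS Press, 2001, 439--455.

\bibitem{BDM22} A.~Braides and G.~Dal Maso, Compactness for a class of integral functionals with interacting local and non-local terms, arXiv:2212.11703 (2022).

\bibitem{BFF00} A.~Braides, I.~Fonseca and G.~Francfort, 3D-2D asymptotic analysis for inhomogeneous thin films, \emph{Indiana Univ. Math. J.} 49 (2000), 1367--1404.

\bibitem{BPS26} A.~Braides, A.~Pinamonti and M.~Solci, Dimension reduction of fractional Sobolev seminorms on thin domains, arXiv:2603.13968 (2026).

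\bibitem{BuDM85} G.~Buttazzo and G.~Dal Maso, Integral representation and relaxation of local functionals, \emph{Nonlinear Anal.} 9 (1985), 515--532.

\bibitem{DM93} G.~Dal Maso, \emph{An Introduction to $\Gamma$-Convergence}, Birkh\"auser, Boston, 1993.

\bibitem{DG75} E.~De Giorgi, Sulla convergenza di alcune successioni d'integrali del tipo dell'area, \emph{Rend. Mat.} (6) 8 (1975), 277--294.

\bibitem{EMS26} D.~Engl, A.~Molchanova and H.~Sch\"onberger, Derivation of variational membrane models in the context of anisotropic nonlocal hyperelasticity, arXiv:2602.17278 (2026).

\bibitem{FM97} I.~Fonseca and J.~Mal\'y, Relaxation of multiple integrals below the growth exponent, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 14 (1997), 309--338.

\bibitem{LDR95} H.~Le Dret and A.~Raoult, The nonlinear membrane model as variational limit of nonlinear three-dimensional elasticity, \emph{J. Math. Pures Appl.} 74 (1995), 549--578.

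\bibitem{M52} C.~B.~Morrey, Quasi-convexity and the lower semicontinuity of multiple integrals, \emph{Pacific J. Math.} 2 (1952), 25--53.

\bibitem{P04} A.~C.~Ponce, A new approach to Sobolev spaces and connections to $\Gamma$-convergence, \emph{Calc. Var. Partial Differential Equations} 19 (2004), 229--255.

\end{thebibliography}

\end{document}
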